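\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ts}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Con}{\mathrm{Con}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spe}{sp}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[Constants and pre-relations]{Defining ideals of Nichols algebras: constants and pre-relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given, for an arbitrary braiding, that the constants generate the defining ideal of a Nichols algebra. The refinement of this theorem to pre-relations, stated by X.~Fang, is shown to be false, and a corrected form is proved.
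\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
The Nichols algebra of a braided vector space $V$ is a quotient $T(V)/\I(V)$ of the tensor algebra. By results of Rosso \cite{Ros} and Schauenburg \cite{Sch}, the degree $n$ part of the defining ideal $\I(V)$ is the kernel of the total symmetrization operator $S_n$, a sum of $n!$ braids. One would like generators which satisfy simpler equations.

In his work on non-symmetrizable quantum groups, Fang \cite{Fang} states two main results of this kind, for braidings of diagonal type in characteristic $0$.
\begin{enumerate}
\item[(A)] The \emph{constants}, that is, the elements of positive degree killed by all right (or by all left) skew derivations, generate the ideal $\I(V)$ \cite[Theorem 1, Corollary 1]{Fang}.
\item[(B)] The \emph{pre-relations}, which are certain constants in the image of the Dynkin operator, generate $\I(V)$ as a Hopf ideal \cite[Theorem 2]{Fang}.
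\end{enumerate}
The purpose of this paper is to prove (A) in a few lines and to settle (B).

\subsection{Earlier approaches}
Statement (A) goes back to Fr\o nsdal and Galindo \cite[1.6.3, 1.6.4]{FG}. They deduce it from a non-commutative Taylor formula, whose coefficients are found by solving a sequence of possibly singular linear systems; the work is to show that the obstructions do not matter. The proof in \cite{Fang} quotes this formula and adds an induction and a lemma on derivatives of the ideal generated by constants. Kharchenko \cite{Kha} obtained a Taylor formula and generation by constants for general Yang--Baxter operators.

A second approach is to decompose a connected Hopf algebra as the tensor product of a quotient and the corresponding coinvariants. It originates with Milnor and Moore \cite[\S 4]{MM}. Braided versions are given in \cite[Proposition 3.6]{AAGMV}, \cite[Theorem 6.3.2]{HS} and \cite{HSc}; the last two go through the freeness of Hopf modules, a Galois map and the injectivity of a comodule.

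\subsection{Ideas and results}
The operator $S_n$ factors as $T_1T_2\cdots T_n$, and the constants of degree $m$ form the kernel $\Con_m$ of $T_m$ on $V^{\ts m}$. We apply the factors one at a time and observe that the factor $T_m$ enlarges the kernel by exactly $\Con_m\ts V^{\ts(n-m)}$. This gives (Theorem \ref{Thm:main})
\[
\ker S_n=\sum_{m=2}^n \Con_m\ts V^{\ts(n-m)}
\]
for every braiding over every field, and (A) follows. Filtering by the order of the last non-vanishing derivative is a classical idea, in the spirit of \cite{MM}, and we claim no novelty for the statement. The simplification is that coassociativity and one splitting of the sum $T_n$ suffice. No Taylor formula, projection onto constants or freeness theorem is constructed or quoted.

Statement (B) cannot be proved, because it is false. Theorem \ref{Thm:counter} gives a symmetric diagonal braiding of rank four whose pre-relations generate a Hopf ideal strictly smaller than $\I(V)$. The statement becomes true when one equality in the definition of a pre-relation is read modulo relations of lower degree (Theorem \ref{Thm:repair}).

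\subsection{Plan of the paper}
Section \ref{Sec:rec} fixes the notation, and Section \ref{Sec:con} contains the whole proof of (A). Section \ref{Sec:pre} deals with (B). In Section \ref{Sec:spe} we check that the specialization theorem of \cite{Fang} does not depend on (B).

\section{Recollections on braided tensor algebras}\label{Sec:rec}

Let $(V,\s)$ be a braided vector space over a field $\K$, and let $\s_i$ denote $\s$ acting on the factors $i,i+1$ of a tensor power. We use the following standard facts \cite{AS,HS}.

The tensor algebra $T(V)$ is a graded braided Hopf algebra in which $V$ is primitive. We write $\Delta_{m,r}:V^{\ts(m+r)}\to V^{\ts m}\ts V^{\ts r}$ for the components of its coproduct. Expanding $\Delta(x_1)\cdots\Delta(x_n)$ for $x_k\in V$ shows that $\Delta_{n-1,1}$ and $\Delta_{1,n-1}$ are, respectively,
\begin{align*}
T_n&=1+\s_{n-1}+\s_{n-1}\s_{n-2}+\cdots+\s_{n-1}\cdots\s_1,\\
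U_n&=1+\s_1+\s_1\s_2+\cdots+\s_1\cdots\s_{n-1}.
\end{align*}
In particular $T_1=1$. On a higher tensor power, $T_m$ acts on the first $m$ factors.

The operator $S_n$ is the sum of the braids $\s_{i_1}\cdots\s_{i_l}$ obtained by lifting one reduced expression of each permutation of $n$ letters. One has
\[
S_n=T_1T_2\cdots T_n,\qquad S_0=1.
\]
The defining ideal is the graded Hopf ideal $\I(V)=\bigoplus_{n\geq2}\I_n$, where $\I_n=\ker S_n$.

\begin{definition}[\cite{FG,Fang}]
The spaces of right and left constants of degree $m\geq 1$ are the kernels $\Con_m$ of $T_m$ and $\Con_m^L$ of $U_m$ on $V^{\ts m}$.
\end{definition}

\section{Generation by constants}\label{Sec:con}

Fix $n\geq 2$. For $0\leq m\leq n$, let $D_m=T_{m+1}T_{m+2}\cdots T_n$, acting on $V^{\ts n}$. Thus
\[
D_n=1,\qquad D_{m-1}=T_mD_m,\qquad D_0=S_n.
\]

\begin{lemma}\label{Lem:D}
Let $1\leq m\leq n$ and $r=n-m$.
\begin{enumerate}
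\item The image of $D_m$ is contained in $V^{\ts m}\ts\im S_r$.
\item On $\Con_m\ts V^{\ts r}$, the operator $D_m$ acts as $\id^{\ts m}\ts S_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $T_k=\Delta_{k-1,1}$, the operators $D_m$ and $S_r$ are the components of degrees $(m,1,\dots,1)$ and $(1,\dots,1)$ of iterated coproducts. By coassociativity, $D_m=(\id^{\ts m}\ts S_r)\Delta_{m,r}$.

(2) For $1\leq j\leq r$, separating the first $j$ terms of $T_{m+j}$ from the others gives
\[
T_{m+j}=\id^{\ts m}\ts T_j+\s_{m+j-1}\cdots\s_m\,T_m .
\]
So $T_{m+j}$ acts on $\Con_m\ts V^{\ts r}$ as $\id^{\ts m}\ts T_j$, and it preserves this subspace. Take the product over $j$.
\end{proof}

\begin{theorem}\label{Thm:main}
For every braided vector space $V$ and every $n\geq2$,
\[
\ker S_n=\sum_{m=2}^n \Con_m\ts V^{\ts(n-m)} .
\]
\end{theorem}

\begin{proof}
Let $1\leq m\leq n$ and $r=n-m$. An element $x$ is killed by $D_{m-1}=T_mD_m$ if and only if $D_mx\in\Con_m\ts V^{\ts r}$. By the two parts of Lemma \ref{Lem:D}, this holds if and only if $D_mx$ belongs to
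\[
(\Con_m\ts V^{\ts r})\cap(V^{\ts m}\ts\im S_r)=\Con_m\ts\im S_r=D_m(\Con_m\ts V^{\ts r}).
\]
Therefore
\[
\ker D_{m-1}=\ker D_m+\Con_m\ts V^{\ts r}.
\]
Apply this for $m=1,\dots,n$, and use $D_0=S_n$, $\ker D_n=0$ and $\Con_1=0$.
\end{proof}

Statement (A), in the form given in \cite{Fang}, follows at once.

\begin{corollary}
The two-sided ideal generated by the right constants of degree at most $n$ meets $V^{\ts n}$ in $\ker S_n$. The same holds for the left constants.
\end{corollary}

\begin{proof}
This ideal contains $\ker S_n$ by Theorem \ref{Thm:main}, and it lies in $\I(V)$ because $\Con_m\subset\ker S_m$. For the left constants, let $\tau$ reverse the order of the tensor factors and consider the braiding $\s'=\tau\s\tau$. On $V^{\ts k}$ we have $\tau\s_i\tau=\s'_{k-i}$, so $\tau$ conjugates the operators $U_k,S_k$ of $\s$ into the operators $T_k,S_k$ of $\s'$. Apply the first assertion to $\s'$.
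\end{proof}

\section{Pre-relations in the diagonal type}\label{Sec:pre}

From now on $\K$ has characteristic $0$, and $V$ has a finite basis of \emph{letters} $v_i$ with $\s(v_i\ts v_j)=q_{ij}v_j\ts v_i$. \emph{Homogeneous} means homogeneous in each letter; all braid operators preserve this multidegree. Let $\chi$ be the bicharacter on multidegrees with $\chi(v_i,v_j)=q_{ij}$, and put $[x,y]=xy-\chi(x,y)yx$ for homogeneous $x,y$.

\subsection{Dynkin operators and braid identities}
Put $\rho_n=\s_{n-1}\cdots\s_1$ and $\gamma_n=\s_{n-1}\rho_n$. The Dynkin operator $P_n$ and its companion $T_n'$ are defined by $P_1=T_1'=1$ and
\[
P_n=(1-\rho_n)(\id\ts P_{n-1}),\qquad T_n'=(1-\gamma_n)(\id\ts T_{n-1}').
\]
Thus $P_n(v_iy)=[v_i,P_{n-1}y]$. The full twist $\theta_n$ multiplies the word $v_{i_1}\cdots v_{i_n}$ by $\prod_{k\neq l}q_{i_ki_l}$, a scalar which depends only on the multidegree.

\begin{definition}[\cite{Fang}]\label{Def:pre}
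A right pre-relation of degree $n\geq2$ is a non-zero $v\in\Con_n$ such that $v=P_nw$ for some $w$ with $(\id\ts T'_{n-1})w\neq0$.
\end{definition}

As in \cite{Fang}, the Hopf ideal generated by a set is the smallest Hopf ideal containing it. The first two parts of the next lemma are known \cite{DKKT,Fang11}; we include their proofs.

\begin{lemma}\label{Lem:braid}
Let $n\geq 2$ and let $w=\sum_iv_iw_i\in V^{\ts n}$ be homogeneous.
\begin{enumerate}
\item $T_nP_n=T_n'$.
\item If $T_n'w=0$ and $\theta_nw\neq w$, then $(\id\ts T'_{n-1})w=0$.
\item If $(\id\ts T'_{n-1})w=0$, then $P_nw=\sum_i[v_i,P_{n-1}w_i]$ and each $P_{n-1}w_i$ is a right constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $T_n=\id\ts T_{n-1}+\rho_n=1+\s_{n-1}T_{n-1}$. The braid relations give $\s_i\rho_n=\rho_n\s_{i+1}$ for $i\leq n-2$, so $T_{n-1}\rho_n=\rho_n(\id\ts T_{n-1})$. Hence
\[
T_n(1-\rho_n)=\id\ts T_{n-1}-\s_{n-1}T_{n-1}\rho_n=(1-\gamma_n)(\id\ts T_{n-1}),
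\]
and (1) follows by induction.

(2) The operator $\gamma_n$ moves the first letter of $v_{i_1}\cdots v_{i_n}$ to position $n-1$ and multiplies by $q_{i_ni_1}\prod_{l\neq1}q_{i_1i_l}$. Doing this $n-1$ times gives $\gamma_n^{n-1}=\theta_n$. So $1-\gamma_n$ is injective in the multidegree of $w$.

(3) The hypothesis says that $T'_{n-1}w_i=0$ for all $i$. Apply (1).
\end{proof}

\subsection{A counterexample}
Let $q\in\K^\times$ not be a root of unity. Let $V$ have the basis $a,b,c,d$ and the braiding matrix
\[
\begin{bmatrix}
q^5&q&1&q^{-1}\\
q&q^5&q^{-1}&1\\
1&q^{-1}&q^5&q\\
q^{-1}&1&q&q^5
\end{bmatrix}.
\]
The elements $z=ac-ca=P_2(ac)$ and $bd-db=P_2(bd)$ are right pre-relations. They are homogeneous and primitive, so the two-sided ideal $J\subset\I(V)$ which they generate is a Hopf ideal.

\begin{theorem}\label{Thm:counter}
For this braiding, $\Con_n\cap\im P_n\subset J$ for all $n$, and $J\neq\I(V)$. Hence the Hopf ideal generated by the right pre-relations is $J$, and \textup{(B)} is false.
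\end{theorem}

\begin{proof}
By Lemma \ref{Lem:braid}(1), the inclusion says that $T_n'w=0$ implies $P_nw\in J$. We prove this by induction on $n$, the case $n=1$ being trivial. We may take $w$ non-zero and homogeneous, of multidegree $(m_a,m_b,m_c,m_d)$. Let $M$ be the largest of these four integers.

\smallskip
\noindent\emph{Step 1: the case $M\geq2$.} Here $\theta_nw=q^ew$, where
\[
e=5\sum_s m_s(m_s-1)+2(m_a-m_c)(m_b-m_d)\geq5M(M-1)-2M^2>0 .
\]
Parts (2) and (3) of Lemma \ref{Lem:braid} and the induction hypothesis give $P_nw\in J$.

\smallskip
\noindent\emph{Step 2: the case $M=1$.} The operator $T_n'$ leaves the last letter of a word in place, so we may assume that all words in $w$ end in the same letter. The cyclic permutation of $a,b,c,d$ preserves $J$ and replaces $q$ by $q^{-1}$ off the diagonal of the matrix, and the diagonal plays no role when $M=1$. So we may assume that $w=ud$, where $u$ is a combination of words in $a,b,c$ without repeated letters.

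Write $T_n'(ud)=\vp(u)d$. By the definition of $T_n'$,
\[
\vp(1)=1,\qquad \vp(sy)=s\,\vp(y)-q_{sd}^2\,\chi(s,y)\,\vp(y)\,s
\]
for a letter $s$ and a word $y$. With $h=q-q^{-1}\neq 0$, this gives
\begin{gather*}
\vp(a)=hq^{-1}a,\qquad \vp(b)=0,\qquad \vp(c)=-hq\,c,\\
\vp(ba)=h(q^{-1}ba-ab),\qquad \vp(bc)=h(cb-q\,bc),\\
\vp(ac)=\vp(ca)=h(q^{-1}ca-q\,ac),
\end{gather*}
and then
\begin{align*}
\vp(abc)&=h(acb+bca-q\,abc-q^{-1}cba),\\
\vp(cba)&=h(q\,abc+q^{-1}cba-cab-bac),\\
\vp(bac)&=h(q\,acb+q^{-1}bca-q\,bac-q^{-1}cab).
\end{align*}

For $u=b$ and $u=z$ we have both $\vp(u)=0$ and $P_n(ud)\in J$, since $P_2(bd)=bd-db$ and $P_3(zd)=zd-dz$. Both properties persist when $u$ is multiplied on the left by a letter. Subtracting such elements, we may assume that $u$ is a combination of
\[
a,\quad c,\quad ba,\quad bc,\quad ac,\quad abc,\quad cba,\quad bac .
\]
The images of these eight words under $\vp$ are linearly independent. Indeed, the first five are non-zero and each is alone in its multidegree. If $\lambda\vp(abc)+\mu\vp(cba)+\nu\vp(bac)=0$, the coefficients of $abc$, $acb$ and $bca$ give
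\[
\lambda=\mu,\qquad \lambda+q\nu=0,\qquad \lambda+q^{-1}\nu=0,
\]
so $\lambda=\mu=\nu=0$. Thus $\vp(u)=0$ forces $u=0$, which completes the induction.

\smallskip
\noindent\emph{Step 3: a relation outside $J$.} Let
\[
x=P_4(abcd+cbad)=[a,[b,[c,d]]]+[c,[b,[a,d]]].
\]
By the formulas above,
\[
T_4x=\vp(abc+cba)\,d=h(zb-bz)\,d\in\I_3\ts V,
\]
so $S_4x=(S_3\ts\id)T_4x=0$. The word $abcd$ has coefficient $1$ in $x$. It has coefficient $0$ in every element of $J$, because it contains none of the factors $ac$, $ca$, $bd$, $db$. Hence $x\in\I(V)\setminus J$.
\end{proof}

\begin{remark}
The step of \cite{Fang} which fails is Corollary 2. It concludes that the spaces $\Con_n\cap\im P_n$ generate $\I(V)$ from the fact that the spaces $\Con_n$ and the spaces $\I_n\cap\im P_n$ do so separately.
\end{remark}

\begin{remark}
The example is modelled on the relation $[[x_1,[x_2,x_3]],x_2]$ of super type $A$ (see \cite{Ang}), with the repeated letter replaced by two commuting letters. Its matrix is symmetric and of the form $(q^{n_{ij}})$ allowed in \cite[Section 6.1]{Fang}. It does not come from a generalized Cartan matrix, and we do not decide \textup{(B)} for that subclass.
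\end{remark}

\subsection{A corrected statement}
Let $L_n=V\I_{n-1}+\I_{n-1}V$. This is the degree $n$ part of the ideal generated by the relations of lower degree. It suffices to read the equality $v=P_nw$ of Definition \ref{Def:pre} modulo $L_n$.

\begin{theorem}\label{Thm:repair}
The homogeneous elements $v\in\Con_n\setminus L_n$, $n\geq2$, generate $\I(V)$ as a two-sided ideal. Each of them satisfies, with $w=v/n$,
\[
v\equiv P_nw \pmod{L_n},\qquad (\id\ts T'_{n-1})w\neq0,\qquad \theta_nv=v .
\]
\end{theorem}

\begin{proof}
Theorem \ref{Thm:main} gives $\I_n=\Con_n+L_n$, and the first assertion follows by induction on $n$.

The antipode $\Sa$ of $T(V)$ satisfies $\Sa(v_i)=-v_i$ and $\Sa(xy)=\chi(x,y)\Sa(y)\Sa(x)$. It preserves $\I(V)$, hence also $L_n$, and $\Sa^2=\theta_n$ on $V^{\ts n}$. Let $\N$ be multiplication by the degree, and let $*$ denote convolution. For a letter $s$ and a non-empty word $y$,
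\[
\Delta(sy)=\sum \big(sy_{(1)}\ts y_{(2)}+\chi(s,y_{(1)})\,y_{(1)}\ts sy_{(2)}\big).
\]
Since $(\id*\Sa)(y)=0$, this gives $(\N*\Sa)(sy)=[s,(\N*\Sa)(y)]$. So $\N*\Sa=P_n$ on $V^{\ts n}$, an identity from \cite{Fang11}.

As $\I(V)$ is a graded coideal,
\[
\Delta(v)-v\ts1-1\ts v\in\sum_{0<k<n}\big(\I_k\ts V^{\ts(n-k)}+V^{\ts k}\ts\I_{n-k}\big).
\]
Evaluating $\N*\Sa$ and $\id*\Sa$ on $v$ therefore gives $P_nv\equiv nv$ and $\Sa v\equiv-v$ modulo $L_n$. The first congruence is the first property. If $(\id\ts T'_{n-1})w$ were zero, Lemma \ref{Lem:braid}(3) would give $P_nw\in L_n$, hence $v\in L_n$, a contradiction. Finally $\theta_nv=\Sa^2v\equiv v$. Since $\theta_nv$ is a multiple of $v$ and $v\notin L_n$, we get $\theta_nv=v$.
\end{proof}

In particular, $\I(V)$ is finitely generated whenever the full twist is trivial in only finitely many multidegrees. This is the consequence of (B) used in \cite[Section 8]{Fang}.

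\section{On the specialization map}\label{Sec:spe}

By Theorem \ref{Thm:counter}, the generalized quantum groups of \cite[Section 6]{Fang} should be defined as quotients by the full defining ideals. With this definition the specialization theorem \cite[Theorem 4]{Fang} has a direct proof.

Let $C=(c_{ij})$ be a symmetric matrix over $\frac12\mathbb{Z}$, for instance an averaged Cartan matrix, and let $\mathfrak{g}(C)=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ be its Kac--Moody algebra. Let $q^{1/2}$ be an indeterminate and $\A$ the localization of $\K[q^{1/2}]$ at $(q^{1/2}-1)$. This is a discrete valuation ring with uniformizer $q-q^{-1}$. Consider the $\K(q^{1/2})$-algebra generated by $E_i$, $F_i$ and commuting $K_i^{\pm1}$, with relations
\[
K_iE_jK_i^{-1}=q^{c_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-c_{ij}}F_j,\qquad E_iF_j-F_jE_i=\delta_{ij}H_i,
\]
where $H_i=(K_i-K_i^{-1})/(q-q^{-1})$. On the $\A$-subalgebra generated by $E_i,F_i,H_i,K_i^{\pm1}$, the specialization map $\spe$ to $U(\mathfrak{g}(C))$ sends these elements to $e_i,f_i,h_i,1$ and sends $q^{1/2}$ to $1$.

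The specialization theorem asserts that $\spe$ descends to the quotient by the defining ideals of the two halves. By the triangular decomposition, this amounts to the following statement.

\begin{proposition}
Let $V$ be the span of the $F_i$, with braiding matrix $(q^{-c_{ij}})$. Then $\spe$ vanishes on $\I_\A=\I(V)\cap\A\langle F_i\rangle$. The same holds for the span of the $E_i$, with braiding matrix $(q^{c_{ij}})$.
\end{proposition}

\begin{proof}
In each degree, $\I_\A$ is a saturated submodule of a free $\A$-module of finite rank, hence a direct summand. So $\I_\A$ is a coideal of $\A\langle F_i\rangle$. In particular it is stable under the skew derivations defined by $T_nx=\sum_i\p_i^R(x)F_i$ and $U_nx=\sum_iF_i\,\p_i^L(x)$.

Let $x\in\I_\A$ be homogeneous of degree $n$, and assume the result in lower degrees. The braiding specializes to the flip, so the induction hypothesis shows that $\spe(x)$ is primitive in $U(\mathfrak{n}_-)$. Thus $\spe(x)\in\mathfrak{n}_-$. Put $y=K_i^{-1}\p_i^L(x)K_i\in\I_\A$. Commuting $E_i$ through each word of $x$ and using the symmetry of $C$, we get
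\[
E_ix-xE_i=\frac{\p_i^R(x)K_i-K_i^{-1}\p_i^L(x)}{q-q^{-1}}
=\p_i^R(x)H_i+\frac{\p_i^R(x)-y}{q-q^{-1}}\,K_i^{-1}.
\]
The elements $\p_i^R(x)$ and $y$ agree at $q^{1/2}=1$, so the last fraction lies in $\I_\A$. By induction, $\spe(x)$ commutes with every $e_i$. An element of $\mathfrak{n}_-$ with this property is zero \cite[Lemma 1.5]{Kac}. For the other half, exchange $E_i$ and $F_i$; the commutator formula only changes sign.
\end{proof}

\end{document}
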